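\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Tr}{Tr}

\title{Hemisystems of the Hermitian surface arising from the Fuhrmann-Torres curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fuhrmann-Torres curve is known to provide a hemisystem of $H(3,q^2)$ when $q$ is a prime of the form $4a^2+1$. We study all hemisystems containing the imaginary chords of this curve, with no assumption on their automorphisms, and show that they always admit $PSL(2,q)$. For $q\not\equiv7\pmod 8$, $q>3$, they exist if and only if $q=4a^2+1$, or $q=2b^2+1$ with $b$ odd, or $q=169$. For $q\equiv7\pmod 8$ we obtain a necessary condition and a further family, governed by a Pell equation.
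\end{abstract}

\section{Introduction}
Let $q$ be an odd prime power. A \textit{hemisystem} of the Hermitian surface $H(3,q^2)$ is a set of generators containing exactly half of the $q+1$ generators through each point. B. Segre \cite{Segre} gave an example for $q=3$, and A. Cossidente and T. Penttila \cite{CPe} gave one for every odd $q$. Further families are due to J. Bamberg, M. Giudici and G. Royle \cite{BGR1,BGR2}, to A. Cossidente and F. Pavese \cite{CPa}, and to J. Bamberg, M. Lee, K. Momihara and Q. Xiang \cite{BLMX}.

G. Korchm\'aros, G. P. Nagy and P. Speziali \cite{KNS} build a hemisystem from a maximal curve on the surface. They take all its imaginary chords and add a \textit{half-hemisystem}, a suitable half of the generators through its rational points. With the Fuhrmann-Torres curve $\cX^+$ they proved the next result for even $a$. The case of odd $a$ is due to V. Pallozzi Lavorante and V. Smaldore \cite{PLS}, and is the main result on hemisystems of $H(3,q^2)$ in the thesis \cite[Sections 2.7--2.8]{Sm}.

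\begin{res}\label{res:old}
For every prime $p=4a^2+1$, the curve $\cX^+$ provides a hemisystem of $H(3,p^2)$ admitting $PSL(2,p)\times C_{(p+1)/2}$.
\end{res}

These works assume $q\equiv1\pmod4$ and look only at unions of orbits of that group. We drop both assumptions. A hemisystem is said to be of \textit{Fuhrmann-Torres type} if it contains all imaginary chords of $\cX^+$. These are exactly the hemisystems that the method of \cite{KNS} can produce from $\cX^+$, see Proposition \ref{prop:half}.

\begin{thm}\label{th:1}
Let $q>3$ be an odd prime power. Every hemisystem of $H(3,q^2)$ of Fuhrmann-Torres type admits $PSL(2,q)$. If $q\not\equiv7\pmod8$, such a hemisystem exists if and only if one of the following holds.
\begin{enumerate}
\item $q=4a^2+1$. There are exactly two of them, and they admit $PSL(2,q)\times C_{(q+1)/2}$.
\item $q=2b^2+1$ with $b$ odd. There is one admitting $PSL(2,q)\times C_{(q+1)/4}$.
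\item $q=169$. There are exactly twenty of them, and they admit $PSL(2,169)\times C_{17}$.
\end{enumerate}
\end{thm}

Hemisystems are counted here as sets of generators, the curve being fixed. Case 1 contains Result \ref{res:old}. Case 2 begins with $q=19,163,243,883,1459$. For the remaining residue class our answer is only partial.

\begin{thm}\label{th:2}
Let $q\equiv7\pmod8$ be a prime power, and let $2^k$ be the largest power of $2$ dividing $q+1$.
\begin{enumerate}
\item If $q=4b+3$ is a prime and $2b^2-1$ is a square, for instance if $q=7,23,3943$, then there is a hemisystem of Fuhrmann-Torres type admitting $PSL(2,q)\times C_{(q+1)/8}$.
\item If there is a hemisystem of Fuhrmann-Torres type, then each odd prime divisor of $q-1$ is congruent to $1$, $-1$ or $2^{k-1}-1$ modulo $2^k$.
\end{enumerate}
\end{thm}

The paper is organized as follows. Section \ref{sec2} sets up the construction, and Section \ref{sec3} proves the invariance under $PSL(2,q)$. In Section \ref{sec4} the problem is reduced to one on sequences of signs. These sequences are studied in Sections \ref{sec5} and \ref{sec6} by a parity argument and by Eisenstein sums. In Section \ref{sec7} we show that, for $q>7$, our hemisystems belong to none of the families in \cite{CPe,BGR1,CPa,BLMX}.

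\section{The Fuhrmann-Torres construction}\label{sec2}
Throughout, $q=p^h>3$ is odd, $n=\frac{q+1}2$, $F=F_q$ and $K=F_{q^2}$. We write $\bar c=c^q$ and $\Tr c=c+\bar c$, and $\chi$ is the quadratic character of $F$, with $\chi(0)=0$. Fix a primitive element $\gamma$ of $K$, and $\delta\in K^*$ with $\bar\delta=-\delta$. Then $\varepsilon=\delta^2$ is a non-square of $F$.

Let $H(3,q^2)$ have equation $X_1^{q+1}+2X_2^{q+1}=X_0^qX_3+X_0X_3^q$. The \textit{Fuhrmann-Torres curve} $\cX^+$ and its twin $\cX^-$ are the closures of
$$\{(1:X:Y:Y^2)\mid Y^q-Y=\pm X^{n}\}.$$
They are $K$-maximal curves of degree $q+1$, and their union is the intersection of the surface with the cone $X_2^2=X_0X_3$. They meet the plane $\pi:X_1=0$ in the same $q+1$ points and have no other common point. An \textit{imaginary chord} joins a point of the curve defined over $F_{q^4}$, but not over $K$, to its conjugate. Let $\cH^\pm$ be the set of imaginary chords of $\cX^\pm$. Let $\cG$ be the set of generators containing a $K$-rational point of $\cX^+$.

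\begin{res}\cite[Lemma 3.4]{KNS}\label{res:chords}
Every imaginary chord of $\cX^+$ is a generator, and no generator contains two $K$-rational points of $\cX^+$. The same holds for $\cX^-$.
\end{res}

Let $\cU=\pi\cap H(3,q^2)$, a Hermitian curve with $q^3+1$ points. Each generator contains exactly one of them. The homologies $X_1\mapsto\zeta X_1$ with $\zeta^{q+1}=1$ form a cyclic group $Z$, which acts regularly on the generators through each point of $\cU$. Such a homology preserves or interchanges $\cX^+$ and $\cX^-$ according as $\zeta^n=1$ or $\zeta^n=-1$.

\begin{defn}
A complex function on the generators is \textit{balanced} if its sum over the generators through $P$ is zero for every point $P$ of $H(3,q^2)$. The space of balanced functions is denoted by $E$.
\end{defn}

We identify a hemisystem with the balanced function equal to $1$ on it and to $-1$ elsewhere. In the same way a \textit{half-hemisystem} on $\cX^+$ is a balanced function with values $\pm1$ on $\cG$ and $0$ elsewhere. This restates Conditions (A) and (B) of \cite{KNS,Sm}, which concern the points on and off $\cX^+$ respectively.

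Any two non-degenerate ternary quadratic forms over $F$ are similar. Hence we may change the coordinates $X_0,X_2,X_3$ over $F$ and rescale $X_1$, so that points are written $(z;u)$ with $z\in K$, $u\in K^3$, and
$$H(3,q^2):\ z\bar z+u\cdot\bar u=0,\qquad\text{cone}:\ u\cdot u=0,\qquad\pi:\ z=0.$$
Here $\cdot$ and $\times$ are the usual bilinear dot and cross products. For $v\in K^3\setminus\{0\}$ with $v\cdot\bar v=0$, put
$$\ell_v=\{(z;u)\mid v\times u=z\bar v\},\qquad c(v)=v\cdot v.$$
The next lemma is a form of the Klein correspondence.

\begin{lem}\label{lem:gen}
The generators are the lines $\ell_v$, and $\ell_v=\ell_{v'}$ if and only if $v'\in F^*v$. The group $Z$ acts by the maps $\ell_v\mapsto\ell_{\lambda v}$, $\lambda\in K^*/F^*$. The generators through a point $(1;e)$ of the surface are given by the non-zero vectors of the $2$-dimensional $F$-space
$$L_e=\{v\in K^3\mid v\times e=\bar v\}.$$
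\end{lem}
\begin{proof}
As $v\cdot\bar v=0$, there is $e$ with $v\times e=\bar v$, and $\ell_v$ joins $(0;v)$ and $(1;e)$. We have $e\cdot\bar v=0$ and $v=\bar v\times\bar e=(v\times e)\times\bar e=-(e\cdot\bar e)v$. Thus $e\cdot\bar e=-1$ and $\ell_v$ is a generator. The homology with $\zeta=\lambda/\bar\lambda$ maps $\ell_v$ to $\ell_{\lambda v}$, which gives the first two claims. The last one holds because each $v\in L_e$ satisfies $v\cdot\bar v=0$, and $(1;e)$ lies on $q+1$ generators.
\end{proof}

\begin{lem}\label{lem:phi}
The generator $\ell_v$ is in $\cH^+\cup\cH^-$ if $c(v)$ is a non-square of $K$, and in $\cG$ otherwise. The function $\Phi$ equal to $\pm1$ on $\cH^\pm$ and to $0$ on $\cG$ is balanced.
\end{lem}
\begin{proof}
From the vertex of the cone, $\ell_v$ projects onto the line $u\cdot\bar v=0$ of $\pi$. If $c(v)$ is a non-square, then $\ell_v$ meets the cone in two conjugate points, which lie on the same curve. If $c(v)$ is a non-zero square, it meets the cone in two $K$-rational points, one on each curve by Result \ref{res:chords}. If $c(v)=0$, it contains the common point $(0;v)$ of the two curves.

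For intersection numbers on the surface we have $(\ell,\cX^+)+(\ell,\cX^-)=2$, and therefore $\Phi(\ell)=(\ell,\cX^+)-1$. The $q+1$ generators through a point form a plane section, and $\cX^+$ has degree $q+1$. Hence $\Phi$ is balanced.
\end{proof}

Let $\Delta$ be the set of points $(0;v)\in\cU$ with $c(v)$ a non-square. Write $\cG=\cG_1\cup\cG_2$, where $c(v)\ne0$ on $\cG_1$ and $c(v)=0$ on $\cG_2$.

\begin{prop}\label{prop:half}
The hemisystems of Fuhrmann-Torres type are exactly the functions $\Phi+f$, where $f$ is a half-hemisystem on $\cX^+$.
\end{prop}
\begin{proof}
Each such $\Phi+f$ is balanced and has values $\pm1$. Conversely, some element of $Z$ interchanges $\cH^+$ and $\cH^-$, so each point of $\Delta$ lies on $n$ members of each. A hemisystem containing $\cH^+$ is therefore disjoint from $\cH^-$, and it agrees with $\Phi$ outside $\cG$.
\end{proof}

\section{Automorphisms preserving a half-hemisystem}\label{sec3}
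The group $\fS=SO(3,q)\cong PGL(2,q)$ acts by $(z;u)\mapsto(z;Mu)$, sending $\ell_v$ to $\ell_{Mv}$. Together with $Z$ it generates $\fS\times Z$. Its commutator subgroup $\fS'\cong PSL(2,q)$ is the kernel of the spinor norm. Since $\fS$ permutes the two curves, $\fS'$ preserves each of them.

If $c(v)=0$, then $v$ and $\bar v$ span a totally isotropic subspace for the dot product, so they are proportional. Thus $\cG_2$ consists of the generators $\ell_{\lambda w}$ with $\lambda\in K^*$, $0\neq w\in F^3$ and $w\cdot w=0$. The group $\fS'$ is transitive on the $q+1$ subspaces $Fw$.

\begin{lem}\label{lem:orb}
We have $|\Delta|=\frac12(q^3-q)$. If $c$ is a non-zero square of $K$, then $\fS'$ is transitive on the non-empty set $\{\ell_v\mid c(v)=c\}$.
\end{lem}
\begin{proof}
For $c\in K^*$ let $V_c=\{v\mid v\cdot\bar v=0,\ v\cdot v=c\}$. For $v\in V_c$, the basis $(v,\bar v,v\times\bar v)$ has Gram matrix $\mathrm{diag}(c,\bar c,c\bar c)$ and determinant $c\bar c$. The linear map between two such bases commutes with conjugation, so it lies in $\fS$. Hence $V_c$ is empty or a regular $\fS$-orbit. The $q^2-1$ sets $V_c$ contain $(q^3-q)(q^2-1)$ vectors in all, so none is empty. This also gives $|\Delta|$.

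Let $c$ be a square and $v=v_1+\delta v_2\in V_c$, with $v_1,v_2\in F^3$. The element of $\fS$ sending $v$ to $-v$ fixes $\ell_v$. It is $-1$ on $\langle v_1,v_2\rangle$ and $1$ on the orthogonal complement. Its spinor norm is thus the discriminant $c\bar c/(4\varepsilon)$ of $\langle v_1,v_2\rangle$, a non-square of $F$. So $\ell_v$ has the same orbit under $\fS$ and $\fS'$.
\end{proof}

The matrix $M$ in the next proof is the Gram matrix of a known system of equiangular lines, see \cite{CGSZ,FJMPW}. The rank estimate is the one behind the classical relative bound for such systems.

\begin{thm}\label{th:rigid}
Every balanced function vanishing outside $\cG$ is invariant under $\fS'$.
\end{thm}
\begin{proof}
Let $T$ be the adjacency matrix of the concurrency graph on the generators. Its eigenvalues are $q(q^2+1)$, on the constant functions only, $q-1$ and $-(q^2+1)$, see \cite[Section 1.2]{PT}. The point-generator incidence matrix $N$ satisfies $N^{\mathsf T}N=T+(q^2+1)I$. So $E$ is the eigenspace of $-(q^2+1)$.

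Decompose $E=\bigoplus E_\theta$ according to the characters $\theta$ of $Z$. The trivial character does not occur, because the $Z$-orbits are the pencils at the points of $\cU$. Since $\cG$ is $Z$-invariant, it suffices to treat the subspace $W_\theta\subseteq E_\theta$ of functions vanishing outside $\cG$, for $\theta\ne1$.

Choose one generator $\ell_P$ through each $P\in\cU$. A function with $f(\zeta\ell)=\theta(\zeta)f(\ell)$ for all $\zeta\in Z$ is then the same as a vector in $\mathbb C^{\cU}$. The neighbours of $\ell_P$ are the other $q$ generators through $P$, and exactly one generator through each other point of $\cU$. Hence $T$ acts on these functions as $S-I$, where $S$ is a Hermitian matrix with zero diagonal and all other entries of modulus $1$. The eigenvalues of $S$ are $q$ and $-q^2$. So $M=I-S/q$ has eigenvalues $0$ and $q+1$, and its image is $E_\theta$. Taking the trace gives $\dim E_\theta=q^2-q+1$.

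Let $M_\Delta$ be the principal submatrix indexed by $\Delta$. The Cauchy-Schwarz inequality for its non-zero eigenvalues gives
$$\mathrm{rank}\,M_\Delta\ge\frac{(\mathrm{tr}\,M_\Delta)^2}{\mathrm{tr}(M_\Delta^2)}=\frac{q^2|\Delta|}{q^2+|\Delta|-1}=\frac{q^3}{q+2}.$$
The restriction map $E_\theta\to\mathbb C^\Delta$ has kernel $W_\theta$, and its image contains the columns of $M_\Delta$. Therefore
$$\dim W_\theta\le q^2-q+1-\frac{q^3}{q+2}=\frac{q^2-q+2}{q+2}<q-1.$$
Now $W_\theta$ is an $\fS$-module, and the irreducible characters of $PGL(2,q)$ have degrees $1,q-1,q,q+1$. So all constituents of $W_\theta$ are linear, and $\fS'$ acts trivially on it.
\end{proof}

With Proposition \ref{prop:half}, this proves the first assertion of Theorem \ref{th:1}.

\section{Conditions (A) and (B)}\label{sec4}
Let $f$ be any $\fS'$-invariant function vanishing outside $\cG$. By Section \ref{sec3}, it has the form
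\begin{equation}\label{eq:gk}
f(\ell_v)=g(c(v))\ \text{ if }c(v)\neq0,\qquad f(\ell_{\lambda w})=\kappa(\lambda)\ \text{ on }\cG_2.
\end{equation}
Here $\kappa$ is a function on $K^*/F^*$, and $g$ is a function on $K^*$ which vanishes on the non-squares and satisfies $g(s^2c)=g(c)$ for $s\in F^*$. Conversely, any such pair defines a function $f$. Put $g^+(c)=g(c)+g(\varepsilon c)$, and let $\Sigma(P)$ be the sum of $f$ over the generators through $P$.

\subsection{Case of $\cG_2$}
\begin{lem}\label{lem:G2}
As $P$ ranges over the points of $\ell_{\lambda w}\in\cG_2$ outside $\pi$, the values taken by $\Sigma(P)$ are
$$\kappa(\lambda)+\sum_{\Tr c=-1}g(\lambda^2c)\qquad\text{and}\qquad\kappa(\lambda)+\kappa(\delta\lambda)+(n-1)g^+(\delta\lambda^2).$$
\end{lem}
\begin{proof}
Choose $w'\in F^3$ with $w'\cdot w'=0$ and $w\cdot w'=1$, and put $w''=w\times w'$. Then $w''\cdot w''=-1$, $w\times w''=w$ and $w'\times w''=-w'$. The points of $\ell_w$ outside $\pi$ are $(1;e)$ with $e=w''+yw$, $y\in K$. Applying $Z$, the pencils at the points $P$ are given by the spaces $\lambda L_e$.

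A vector $v=\alpha w'+\beta w''+tw$ lies in $L_e$ if and only if
$$\bar\alpha=-\alpha,\qquad\bar\beta=-\alpha y,\qquad\bar t=t-\beta y.$$
So the $1$-dimensional subspaces of $L_e$ are spanned by $w$ and by the $q$ vectors with $\alpha=\delta$, $\beta=\delta\bar y$ and $t-\bar t=\delta y\bar y$. For the latter, $c(v)=2\delta t-\varepsilon\bar y^2$ runs once through the elements of trace $-s^2$, where $s=\delta(y-\bar y)\in F$.

If $y\notin F$, then $s\ne0$ and we get the first value. If $y\in F$, then $c(v)$ runs through $\delta F$. The vector with $c(v)=0$ lies in $\delta F^3$, because $v\cdot w=\delta$. This gives the second value.
\end{proof}

\subsection{The remaining points}
Call a point $(1;e)$ of the surface \textit{special} if $e$ is proportional to a vector of $F^3$.

\begin{lem}\label{lem:special}
Every generator $\ell_v$ with $c=c(v)\ne0$ contains a special point. Let $P$ be any special point of $\ell_v$. If $P$ is on no member of $\cG_2$, then $\Sigma(P)=ng^+(c)$. Otherwise $\Sigma(P)$ is the sum of $(n-1)g^+(c)$ and two values of $\kappa$.
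\end{lem}
\begin{proof}
Take $0\ne e_0\in F^3$ orthogonal to $v$ and $\bar v$. Then $v\times e_0$ is a non-zero multiple of $\bar v$, which gives a special point on $\ell_v$.

Now let $P=(1;e)\in\ell_v$ with $e=\mu e_0$, $e_0\in F^3$. Then $\nu=e_0\cdot e_0\ne0$ and $v\cdot e_0=0$. The vector $v'=v\times e_0=\mu^{-1}\bar v$ satisfies $v'\times e=\bar v\times e_0=\overline{v'}$. So $v,v'$ is a basis of $L_e$, and
$$c(sv+tv')=(s^2+\nu t^2)c\qquad(s,t\in F).$$
On $PG(1,q)$ the form $s^2+\nu t^2$ has no zero or two zeros, and it takes non-zero square and non-square values equally often.
\end{proof}

\begin{lem}\label{lem:generic}
Let $P=(1;e)$ be a non-special point on no member of $\cG_2$. If $g^+=0$, then $\Sigma(P)=0$.
\end{lem}
\begin{proof}
Put $\eta=e\cdot e$. The $2$-space $\langle e,\bar e\rangle$ is defined over $F$, and the Gram determinant of $e,\bar e$ is $\eta\bar\eta-1$. If this were zero, the radical would contain a non-zero $w\in F^3$, and the line joining $P$ and $(0;w)$ would be in $\cG_2$. So $\eta\bar\eta\ne1$.

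For $v\in L_e$ put $m=v\cdot e$ and $c=c(v)$. Then $\bar c=(v\times e)\cdot(v\times e)=\eta c-m^2$. Combining this equation with its conjugate gives
$$(\eta\bar\eta-1)c=\bar\eta m^2+\bar m^2.$$
As $c\ne0$ for $v\ne0$, the $F$-linear map $v\mapsto m$ is a bijection $L_e\to K$. Replacing $m$ by $\delta m$ permutes the generators through $P$ and multiplies $c$ by $\varepsilon$. Hence $\Sigma(P)=-\Sigma(P)$.
\end{proof}

\subsection{Admissible sequences}
Put $\sigma_j=\chi(\Tr\gamma^{2j})$ for $j\in\Z$. As $\gamma^{2n}$ is a non-square of $F$, we have $\sigma_{j+n}=-\sigma_j$ and $\sigma_{-j}=\sigma_j$. Moreover, $\sigma_j=0$ exactly when $n$ is even and $j\equiv\frac n2\pmod n$.

\begin{defn}
A sequence $(x_j)_{j\in\Z}$ with $x_j=\pm1$ and $x_{j+n}=-x_j$ is \textit{admissible} if
$$y_i=\sum_{j=0}^{n-1}\sigma_jx_{i+j}\in\{1,-1\}\quad\text{for all }i.$$
\end{defn}

\begin{prop}\label{prop:seq}
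The hemisystems of Fuhrmann-Torres type are in bijection with the admissible sequences. If $x_{j+m}=x_j$ for all $j$, where $m$ is an even divisor of $q+1$, then the hemisystem admits $PSL(2,q)\times C_{(q+1)/m}$.
\end{prop}
\begin{proof}
By Theorem \ref{th:rigid}, a half-hemisystem $f$ has the form \eqref{eq:gk}. Here $g^+\in\{0,\pm2\}$, $\kappa=\pm1$ and $n\ge3$, so Lemma \ref{lem:special} forces $g^+=0$. This means that $g(sc)=\chi(s)g(c)$ for $s\in F^*$, or equivalently that $x_j=g(\gamma^{2j})$ satisfies $x_{j+n}=-x_j$.

The squares of trace $-1$ are the elements $-\gamma^{2j}/\Tr\gamma^{2j}$ with $0\le j<n$ and $\sigma_j\ne0$. So Lemma \ref{lem:G2} gives
\begin{equation}\label{eq:kappa}
\kappa(\gamma^i)=-\sum_{\Tr c=-1}g(\gamma^{2i}c)=-\chi(-1)y_i.
\end{equation}
Hence $(x_j)$ is admissible, and it determines $f$.

Conversely, given an admissible sequence, define $g(\gamma^{2j})=x_j$ and define $\kappa$ by \eqref{eq:kappa}. Then $f=\pm1$ on $\cG$, $g^+=0$ and $\kappa(\delta\lambda)=-\kappa(\lambda)$. Thus $f(\ell_{\delta v})=-f(\ell_v)$ for all $v$, so $\Sigma$ vanishes on $\cU$. It vanishes at all other points by Lemmas \ref{lem:G2}, \ref{lem:special} and \ref{lem:generic}. The bijection now follows from Proposition \ref{prop:half}.

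Finally, if $x_{j+m}=x_j$, the homology $\ell_v\mapsto\ell_{\gamma^mv}$ preserves $f$. It has order $(q+1)/m$, and it preserves $\cX^+$ because $m$ is even.
\end{proof}

\section{A parity condition and Eisenstein sums}\label{sec5}
Let $\omega\in\mathbb C$ with $\omega^n=-1$. For a sequence with $x_{j+n}=-x_j$, put $\hat x(\omega)=\sum_{j=0}^{n-1}x_j\omega^j$. These $n$ numbers determine the sequence. Put $A(\omega)=\hat\sigma(\omega)$. Since $\sigma_{-j}=\sigma_j$, we have
\begin{equation}\label{eq:conv}
\hat y(\omega)=A(\omega)\hat x(\omega).
\end{equation}
The key point is that the signs $y_i$ are not free.

\begin{lem}\label{lem:parity}
Let $(x_j)$ be admissible.
\begin{enumerate}
\item If $n$ is odd, then $A(-1)\hat x(-1)=\pm n$, and $A(\omega)\hat x(\omega)=0$ for $\omega\ne-1$.
\item If $n$ is even and the order of $\omega$ is a power of $2$, then $A(\omega)A(-\omega)=-(-1)^{n/2}$.
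\end{enumerate}
\end{lem}
\begin{proof}
If an odd number $r$ of signs has sum $\pm1$, then this sum equals $(-1)^{(r-1)/2}$ times their product. Also, $\prod_{j=0}^{n-1}x_{i+j}$ changes sign when $i$ increases by $1$.

For odd $n$ this gives $y_i=(-1)^iy_0$, and the first claim follows from \eqref{eq:conv}.

For even $n$ the term $j=\frac n2$ is missing from $y_i$. So $y_i=\eta(-1)^ix_{i+n/2}$ for a fixed sign $\eta$. By \eqref{eq:conv},
$$A(\omega)\hat x(\omega)=\eta(-\omega)^{-n/2}\hat x(-\omega),\qquad A(-\omega)\hat x(-\omega)=\eta\,\omega^{-n/2}\hat x(\omega).$$
Hence $A(\omega)A(-\omega)\hat x(\omega)=-(-1)^{n/2}\hat x(\omega)$. Let $\omega$ have order $2m$, a power of $2$. Then $n/m$ is odd, so $\hat x(\omega)$ is a combination of $1,\omega,\dots,\omega^{m-1}$ with odd coefficients. These powers are linearly independent over $\Q$, so $\hat x(\omega)\ne0$.
\end{proof}

For $\xi\in\mathbb C$ with $\xi^{q+1}=-1$, consider the \textit{Eisenstein sum}
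$$J(\xi)=\sum_{j=0}^{q}\chi(\Tr\gamma^j)\xi^j=A(\xi^2)+C(\xi),$$
where $C$ collects the terms of odd degree. We need two classical facts. Below, $\{\cdot\}$ is the fractional part, and valuations are normalized so that $p$ has value $1$.

\begin{res}[Stickelberger; see {\cite[Chapter 11]{BEW}}]\label{res:stick}
Let $\varphi$ be a character of $K^*$ of order $D>1$. The valuations of its Gauss sum at the primes above $p$ are the numbers
$$s_D(t)=\sum_{j=0}^{2h-1}\Big\{\frac{tp^j}{D}\Big\},\qquad t\in(\Z/D\Z)^*.$$
\end{res}

\begin{res}[see {\cite[Chapter 4]{Wa}}]\label{res:B1}
Let $\psi$ be an odd Dirichlet character modulo $D$ whose conductor is divisible by every prime divisor of $D$. Then $\sum_{t=1}^D\psi(t)t\ne0$.
\end{res}

\begin{lem}\label{lem:J}
We have $J(\xi^{-1})=J(-\xi)$. Thus $A(\xi^2)$ is real and $C(\xi)$ is purely imaginary. Moreover,
\begin{equation}\label{eq:norm}
|J(\xi)|^2=A(\xi^2)^2-C(\xi)^2=q.
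\end{equation}
If $\xi$ has order $D$, the valuations of $J(\xi)$ above $p$ are the numbers $s_D(t)-\frac h2$.
\end{lem}
\begin{proof}
The first claim follows from $\Tr\gamma^{-j}=\gamma^{-j(q+1)}\Tr\gamma^j$. The character $\varphi$ with $\varphi(\gamma)=\xi$ restricts to $\chi$ on $F^*$, and $J(\xi)=\sum_{\Tr c=1}\varphi(c)$. Grouping the terms of the Gauss sum by their trace gives $G_K(\varphi)=G_F(\chi)J(\xi)$. Now use $|G_K(\varphi)|=q$, $G_F(\chi)^2=\pm q$ and Result \ref{res:stick}.
\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec6}
We write $\mathrm i=\sqrt{-1}$. We use the following consequence of unique factorization in $\Z[\mathrm i]$ and $\Z[\sqrt{-2}]$. If $p$ splits, then two elements of norm $q$ which are not divisible by $p$ agree up to a unit and conjugation.

\subsection{The case $q\equiv1\pmod4$}
Here $n$ is odd, and $J(\mathrm i)=A(-1)+B\mathrm i$ with integers $A(-1)$ and $B$. The first is odd, and $A(-1)^2+B^2=q$.

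We first restrict the zeros of $A$. They correspond to pure Gauss sums, which were studied by R. Evans \cite{Ev}. The use of Dirichlet characters below follows N. Aoki \cite{Ao}.

\begin{lem}\label{lem:pure}
Let $p\equiv1\pmod4$, and let $\zeta$ be a root of unity of order $d>1$ dividing $n$. If $A(-\zeta)=0$, then $h$ is even, $d$ is a power of a prime congruent to $1$ modulo $4$, and $p$ is a primitive root modulo $d$.
\end{lem}
\begin{proof}
Take $\xi^2=-\zeta$, so that $\xi$ has order $D=4d$. Then $J(\xi)^2=-q$. As $p$ is unramified in $\Q(\xi)$, $h$ is even. From $p^h\equiv-1\pmod d$, the order of $p$ modulo each prime divisor of $d$ is divisible by $4$. In particular these primes are congruent to $1$ modulo $4$. By Lemma \ref{lem:J}, the function $s_D$ is constant.

Suppose there is a character $\psi'$ modulo $d$ with $\psi'(p)=1$, whose conductor is divisible by every prime divisor of $d$. It is even, since $-1$ is a power of $p$ modulo $d$. Its product $\psi$ with the non-trivial character modulo $4$ is odd, and $\psi(p)=1$. Hence
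$$0=\sum_t\psi(t)s_D(t)=\frac{2h}D\sum_{t=1}^D\psi(t)t,$$
against Result \ref{res:B1}. So there is no such $\psi'$.

Assume that $d$ has $m\ge2$ distinct prime divisors. Choose $z_1,\dots,z_m\in\{\mathrm i,-1\}$ with product $1$: all equal to $-1$ if $m$ is even, and exactly two equal to $\mathrm i$ if $m$ is odd. Modulo the $j$-th prime there is a character with value $z_j$ at $p$. The product of these characters is a forbidden $\psi'$. So $d$ is a prime power. If $p$ were not a primitive root, any non-trivial character modulo $d$ with value $1$ at $p$ would be a forbidden $\psi'$.
\end{proof}

Let $(x_j)$ be admissible. Then $x'_j=(-1)^jx_j$ is a function on $\Z/n\Z$, with Fourier coefficients $\hat x(-\zeta)$, $\zeta^n=1$. By Lemma \ref{lem:parity}, $A(-1)$ divides $n$. So it is prime to $p$, which gives $B\ne0$ and $p\equiv1\pmod 4$.

\begin{lem}\label{lem:169}
Either $x'$ is constant and $q=4a^2+1$, or $q=169$ and $x'$ has period $5$ with sum $\pm1$ over a period.
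\end{lem}
\begin{proof}
If $x'$ is constant, then $\hat x(-1)=\pm n$. So $A(-1)=\pm1$ and $q=1+B^2$ with $B$ even.

Let $x'$ be non-constant. By Lemmas \ref{lem:parity} and \ref{lem:pure}, its non-zero Fourier coefficients occur only at $1$ and at roots of unity of prime power order. Write $\Z/n\Z$ as the product of its Sylow subgroups. Then $x'$ is a sum of real functions, each depending on one factor. If two of them were non-constant, $x'$ would take at least three values. So $x'$ has period $d$, where $d$ is as in Lemma \ref{lem:pure}.

Let $S$ be the sum of $x'$ over a period. Then $A(-1)S=\pm d$ by Lemma \ref{lem:parity}. Put $q_0=p^{h/2}$. As $p$ is a primitive root, Euler's function $\phi(d)\ge\frac45d$ divides $2h$, and so $q_0\ge5^{\phi(d)/4}$. Since $|B|<q_0$,
$$d^2\ge A(-1)^2=q_0^2-B^2\ge2q_0-1\ge2\cdot5^{\phi(d)/4}-1.$$
This fails for $d=13$. It also fails for $d\ge17$, where $2\cdot5^{d/5}-1>d^2$. Thus $d=5$, $A(-1)=\pm5$ and $S=\pm1$. Finally, $q_0^2-B^2=25$ with $B\ne0$ gives $q_0=13$.
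\end{proof}

It remains to show that these sequences are admissible.

Let $q=4a^2+1$. Then $p\equiv1\pmod4$ and $s_4(1)=\frac h2$, so $p$ does not divide $J(\mathrm i)$. Comparing $J(\mathrm i)$ with $1+2a\mathrm i$ gives $A(-1)=\pm1$. Hence the two sequences $x_j=\pm(-1)^j$ are admissible. Proposition \ref{prop:seq} with $m=2$ gives Case 1 of Theorem \ref{th:1}.

Let $q=169$, so $n=85$, and let $\xi$ have order $20$. The cosets of $\langle13\rangle$ in $(\Z/20\Z)^*$ are $\{1,9,13,17\}$ and $\{3,7,11,19\}$, so $s_{20}(t)=2$ for all $t$. By Lemma \ref{lem:J}, $J(\xi)/13$ is an algebraic integer all of whose conjugates have modulus $1$. It is therefore a root of unity in $\Q(\xi)$. It is fixed by $\xi\mapsto-\xi^{-1}=\xi^9$, so it is a fourth root of unity. With $\zeta=-\xi^2$, of order $5$, we get $A(-\zeta)\in\{0,\pm13\}$. But
$$A(-\zeta)\equiv\sum_{j=0}^{84}\zeta^j=0\pmod2,$$
so $A(-\zeta)=0$. Reducing modulo $1-\zeta$ shows that $5$ divides $A(-1)$. As $A(-1)$ is odd and at most $13$ in modulus, $A(-1)=\pm5$.

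Now take any of the twenty sign sequences $x'$ of period $5$ with sum $\pm1$. By \eqref{eq:conv}, $\hat y(\omega)=0$ for $\omega\ne-1$, and $\hat y(-1)=\pm5\cdot17=\pm n$. So $y_i=\pm(-1)^i$ and the sequence is admissible. Proposition \ref{prop:seq} with $m=10$ gives Case 3.

\subsection{The case $q\equiv3\pmod8$}
Here $\frac n2$ is odd and $p\equiv3\pmod8$. Let $\xi=e^{2\pi\mathrm i/8}$. The number $A(\mathrm i)=A(-\mathrm i)$ is a real Gaussian integer, hence an integer. The number $C(\xi)$ is a purely imaginary element of $\Z\xi+\Z\xi^3$, hence equal to $B\sqrt{-2}$ with $B\in\Z$. So
$$q=A(\mathrm i)^2+2B^2.$$
If there is an admissible sequence, Lemma \ref{lem:parity} gives $A(\mathrm i)^2=1$. Then $q=2B^2+1$, and $B$ is odd.

Conversely, let $q=2b^2+1$ with $b$ odd. Since $s_8(1)=h(\frac18+\frac38)=\frac h2$, the prime $p$ does not divide $J(\xi)$. Comparing $J(\xi)$ with $1+b\sqrt{-2}$ gives $A(\mathrm i)=\pm1$. Take any sign sequence with $x_{j+2}=-x_j$. Then $\hat x$ vanishes outside $\pm\mathrm i$, so $y_j=A(\mathrm i)x_j$ and the sequence is admissible. Proposition \ref{prop:seq} with $m=4$ gives Case 2. This completes the proof of Theorem \ref{th:1}.

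\subsection{The case $q\equiv7\pmod8$}
\begin{proof}[Proof of Theorem \ref{th:2}, part 1]
Let $2b^2-1=t^2$ with $t>0$. Then $b$ is odd and divides $t^2+1$, so $b\equiv1\pmod4$ and $q\equiv7\pmod{16}$. Put $u=1+\sqrt2$. Then $t+b\sqrt2=u^j$ with $j$ odd, and
$$q-u^2=4b-2\sqrt2=\sqrt2\,(u^j+u^{-j}-2)=(2-\sqrt2)\beta^2,$$
where $\beta=u^{(1-j)/2}(u^j-1)\in\Z[\sqrt2]$.

Let $\xi=e^{2\pi\mathrm i/16}$, and let $L$ be the cyclic quartic subfield of $\Q(\xi)$ fixed by $\xi\mapsto\xi^7=-\xi^{-1}$. Since $(\xi-\xi^{-1})^2=\sqrt2-2$, the integer $J_0=u+\beta(\xi-\xi^{-1})$ of $L$ satisfies $|J_0|^2=q$. By Lemma \ref{lem:J}, $J(\xi)$ is also an integer of $L$ with this property.

The prime $q$ splits in $L$ into four primes $\mathfrak p_r$, $r\in\Z/4\Z$. The Galois group permutes them cyclically, and complex conjugation sends $\mathfrak p_r$ to $\mathfrak p_{r+2}$. So each of $J_0$ and $J(\xi)$ generates an ideal of the form $\mathfrak p_r\mathfrak p_{r+1}$. Hence the quotient of $J(\xi)$ by a suitable conjugate of $J_0$ is a unit all of whose conjugates have modulus $1$. It is a root of unity of $L$, so it is $\pm1$. Taking real parts and conjugating, we find signs $\alpha,\alpha'$ such that
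$$A(\omega)=\alpha+\alpha'(\omega+\omega^{-1})\quad\text{whenever }\omega^4=-1.$$

Define $e_0=e_1=e_2=e_3=1$ and $e_{i+4}=-e_i$, and put $x_i=(-\alpha\alpha')^ie_i$. As $\frac n4$ is odd, $x_{i+n}=-x_i$. Moreover $\hat x(\omega)=0$ unless $\omega^4=-1$. By \eqref{eq:conv},
$$y_i=\alpha x_i+\alpha'(x_{i-1}+x_{i+1})=\pm(e_i-e_{i-1}-e_{i+1}).$$
This is $\pm1$, since $e_{i-1}+e_{i+1}\in\{0,2e_i\}$. Now apply Proposition \ref{prop:seq} with $m=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}, part 2]
Let $\xi=e^{2\pi\mathrm i/2^{k+1}}$, and let $\tau$ be the automorphism $\xi\mapsto\xi^{1+2^{k-1}}=\mathrm i\xi$ of $\Q(\xi)$. It fixes $\mathrm i$, as $k\ge3$. Put $A=A(\xi^2)$, $C=C(\xi)$, $A'=\tau A$ and $C'=\tau C$. Then $\tau C'=-C$, and Lemma \ref{lem:parity} gives $AA'=-1$.

Let $r$ be an odd prime divisor of $q-1$, and suppose that $\tau$ fixes a prime $\mathfrak r$ above $r$. Modulo $\mathfrak r$, equation \eqref{eq:norm} gives $C^2\equiv A^2-1$ and $C'^2\equiv A'^2-1$. So $(AC')^2\equiv-C^2$, that is, $AC'\equiv\eta\mathrm iC$ for a sign $\eta$. Applying $\tau$ and multiplying by $A$, we get $C\equiv\eta\mathrm iAC'\equiv-C$. Hence $C\equiv0$ and $A\equiv\pm1$. But then $A'\equiv A$ and $AA'\equiv1$, a contradiction.

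So $\tau$ is not in the decomposition group of $r$, that is, $1+2^{k-1}$ is not a power of $r$ modulo $2^{k+1}$. The residues congruent to $1$ modulo $4$ form a cyclic $2$-group, in which $1+2^{k-1}$ has order $4$. It follows that $r^2\equiv1\pmod{2^k}$ and $r\not\equiv1+2^{k-1}\pmod{2^k}$, which is the claim.
\end{proof}

\section{The isomorphism issue}\label{sec7}
\begin{prop}\label{prop:iso}
Let $q>7$. The order of the stabilizer in $PGU(4,q)$ of a hemisystem of Fuhrmann-Torres type divides $q(q-1)(q+1)^2$.
\end{prop}
\begin{proof}
A generator has self-intersection $1-q$, so the intersection matrix of the generators is $T+(1-q)I$, with $T$ as in Theorem \ref{th:rigid}. It acts on $E$ as $-q(q+1)$. Its rank is $1+\dim E=q^3-q^2+q+1$, the second Betti number of a smooth surface of degree $q+1$. So the generators span the rational divisor classes modulo numerical equivalence.

For an image $\cX$ of $\cX^+$ under $PGU(4,q)$, put $\Phi_\cX(\ell)=(\ell,\cX)-1$, and let $\Pi$ be a plane section. The divisors $\sum_\ell\Phi_\cX(\ell)\ell$ and $q(q+1)(\Pi-\cX)$ have the same intersection number with each generator, so they are numerically equivalent. For another image $\cY\ne\cX$, intersecting with $\cY-\Pi$ gives
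$$\sum_\ell\Phi_\cX(\ell)\Phi_\cY(\ell)=q(q+1)\big(q+1-(\cX,\cY)\big)\le q(q+1)^2.$$
If a hemisystem contains the imaginary chords of both curves, it agrees with $\Phi_\cX$ and $\Phi_\cY$ on their supports, by Proposition \ref{prop:half}. So these supports share at most $q(q+1)^2$ generators. Each support has $\frac12q(q-1)(q+1)^2$ elements, out of $(q^2-q+1)(q+1)^2$ generators. Three such curves would give $\frac32q(q-1)-3q\le q^2-q+1$, which is false for $q>7$. Hence a subgroup of index at most $2$ in the stabilizer preserves $\cX^+$.

An element of $PGU(4,q)$ preserving $\cX^+$ preserves the cone, which is the only quadric containing the curve since $q+1>4$. It then preserves the vertex, its polar plane $\pi$, and the conic in $\pi$ together with its $q+1$ points on $\cU$. So it lies in $\fS\times Z$. This group has order $q(q-1)(q+1)^2$, and the stabilizer of $\cX^+$ has index $2$ in it.
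\end{proof}

The families of \cite{CPe,BGR1,CPa} admit a group of order $q^2$; for \cite{BGR1} see \cite[Section 3]{BGR2}. The family of \cite{BLMX} admits a cyclic group of order $q^2-q+1$. Neither number divides $q(q-1)(q+1)^2$. Therefore, for $q>7$, no hemisystem in Theorems \ref{th:1} and \ref{th:2} is equivalent to a member of these families.

We do not know whether any of our families contains infinitely many prime powers. Theorem \ref{th:1} shows that, for $q\not\equiv7\pmod8$, no other choice of half-hemisystem avoids this arithmetic question. The gap between the two parts of Theorem \ref{th:2} remains open.

\begin{prob}
Determine all prime powers $q\equiv7\pmod8$ for which an admissible sequence exists.
\end{prob}

\end{document}
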